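\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hor}{\mathrm{h}}
\newcommand{\ver}{\mathrm{v}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Courant algebroid lifts by restriction to sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mou\v{c}ka and Rubio that lifting a curved Courant algebroid by a connection gives a Courant algebroid exactly when the original structure is Courant and the connection is flat along the anchor. We evaluate each axiom of the lift at a point by restricting to an explicit section through that point, and we find the same axiom on the base. The argument also constructs the lift, applies to every metric algebroid, and needs neither the tensoriality of the Jacobiator nor coisotropic reduction.
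\end{abstract}

\maketitle

\section{Introduction}

When a Courant algebroid \cite{LWX} is built from another one, most of the work usually lies in the Jacobi identity. A recent instance is the \textit{Courant algebroid lift} of Mou\v{c}ka and Rubio \cite{MR}. It uses a connection $\nabla$ on a vector bundle $E\to M$ to transfer a pairing, an anchor $\rho$ and a bracket from $\EE=TM\oplus E$ to $TE$. Their main result \cite[Thm. 4.9]{MR} decides, in terms of the curvature $R_\nabla$, when the outcome is a Courant algebroid. Our aim is to prove it in a simpler way.

\begin{mainthm}
Let $\EE=TM\oplus E$ be a metric algebroid, for instance a curved Courant algebroid. Its lift by $\nabla$ is Courant if and only if $\EE$ is Courant and $R_\nabla(\rho(a),\rho(b))=0$ for all $a,b\in\Gamma(\EE)$.
\end{mainthm}

The substantial implication is `if', and we know of two earlier routes to it. The proof in \cite{MR} shows that the defect of each axiom is a tensor and evaluates it on generators. The Jacobiator is a tensor only once the lifted anchor is known to preserve brackets (see also \cite[Sec. 3]{LSX}). This calls for a further tensor, which is controlled by the coisotropy of the kernel of the anchor. The resulting chain consists of Lemmas 2.7, 2.9, 4.5, 4.6 and A.1 and Propositions 2.10 and 4.7 of \cite{MR}. The other route is to check that $\EE$ acts on $E$ with coisotropic stabilizers and to apply a more general theorem of Li-Bland and Meinrenken \cite[Thm. 2.12]{LM}. That theorem is proved by coisotropic reduction of the product of $\EE$ with the standard Courant algebroid $TE\oplus T^*E$. A related extension of scalars is developed in \cite[Sec. 4]{KSSV}.

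We use none of these steps. A vector field $u$ on $E$ restricts along any section $s$ of $E$ to a section $s^*u$ of $\EE$. By the chain rule, $s^*$ respects all the operations up to terms linear in the derivatives $\nabla_{\rho(a)}s$ (Lemma \ref{lem:restriction}). For a flat connection we can take $s$ parallel, and the axioms pass directly from $\EE$ to the lift. In general, the axioms involve at most two derivatives, so to check them at one point it is enough that the $\nabla_{\rho(a)}s$ and their derivatives along the anchor vanish there. Under the curvature hypothesis, a Taylor polynomial of degree two achieves this (Lemma \ref{lem:taylor}). The same two lemmas show that the lift exists (Proposition \ref{prop:lift}). The rank of the anchor plays no role.

Both ingredients have classical origins. Restriction to sections is how differential operators are lifted to jet bundles, see e.g. \cite[Sec. 7.4.2]{PP}, and our Taylor polynomial is a truncated version of radial parallel transport, cf. \cite[Prop. 1.18]{BGV}. For the easy implication, `only if', we argue essentially as in the proof of \cite[Thm. 4.21]{MR}, a result that we also recover (Corollary \ref{cor:action}). The three standard identities that we need are proved in Appendix \ref{app}, so no proof depends on the references.

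\bigskip

\textbf{Notation and conventions:} All objects are smooth and repeated indices are summed. The letters $a,b,c$ stand for sections of $\EE$, the letters $X,Y$ for vector fields on $M$, and $u,v,w$ for vector fields on $E$. The curvature is $R_\nabla(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]_\Lie}$.

\section{Metric and Courant algebroids}\label{sec:algebroids}

We follow the terminology of \cite{MR}. A \textbf{tuple} $(\EE,\la\,\,,\,\ra,\rho,[\,\,,\,])$, or $\EE$ for short, is a vector bundle $\EE\to M$ with a non-degenerate symmetric pairing, a bundle map $\rho\colon\EE\to TM$ called the anchor, and an $\mathbb{R}$-bilinear bracket on $\Gamma(\EE)$. The map $\rho^*\colon T^*M\to\EE$ is defined by $\la\rho^*\alpha,a\ra=\alpha(\rho(a))$.

\begin{definition}
A tuple is a \textbf{metric algebroid} if
\begin{enumerate}[leftmargin=2cm]
\item[(Ca1)] $\la[a,b]+[b,a],c\ra=\rho(c)\la a,b\ra$,
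\item[(Ca2)] $\la[a,b],c\ra+\la b,[a,c]\ra=\rho(a)\la b,c\ra$,
\end{enumerate}
and a \textbf{Courant algebroid} if, in addition,
\begin{enumerate}[leftmargin=2cm]
\item[(Ca3)] $[a,[b,c]]=[[a,b],c]+[b,[a,c]]$.
\end{enumerate}
\end{definition}

The \textbf{curved Courant algebroids} of \cite{MR} are the metric algebroids for which $\rho([a,b])-[\rho(a),\rho(b)]_\Lie$ is a skew-symmetric tensor that vanishes when $a\in\ker\rho$. We will not need this condition. The next identities are well known \cite{Uch,Vai}.

\begin{lemma}\label{lem:standard}
In a metric algebroid, for every function $f$,
\begin{enumerate}[leftmargin=2cm]
\item[\textup{(Ca4)}] $[a,fb]=f[a,b]+(\rho(a)f)b$,
\item[\textup{(Ca5)}] $[fa,b]=f[a,b]-(\rho(b)f)a+\la a,b\ra\rho^*\dif f$.
\end{enumerate}
In a Courant algebroid, moreover,
\begin{enumerate}[leftmargin=2cm]
\item[\textup{(Ca6)}] $\rho([a,b])=[\rho(a),\rho(b)]_\Lie$.
\end{enumerate}
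\end{lemma}

\begin{proof}
This is recalled in Appendix \ref{app}.
\end{proof}

A bracket satisfying (Ca4) and (Ca5) is local, as one sees by taking $f$ to be a bump function. Let $\{e_i\}$ be a local frame of $\EE$ and let $\{e^i\}$ be the frame with $\la e^i,e_j\ra=\delta^i_j$, so that $\rho^*\dif f=(\rho(e_k)f)e^k$. For $a=a^ie_i$ and $b=b^ie_i$, the two rules give
\begin{equation}\label{eq:frame}
[a,b]=a^ib^j[e_i,e_j]+\big(\rho(a)b^i-\rho(b)a^i\big)e_i+\la e_i,b\ra\big(\rho(e_k)a^i\big)e^k.
\end{equation}
Note that the components of $a$ and $b$ are differentiated only once, and only along the anchor.

\section{Courant algebroid lifts along sections}

From now on, $\pr\colon E\to M$ is a vector bundle with a connection $\nabla$, and $\EE=TM\oplus E$ is a metric algebroid.

\subsection{Sections that are parallel at a point}
We start with the sections on which the axioms will be tested.

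\begin{lemma}\label{lem:taylor}
For every $m\in M$ and $q\in E_m$, there is a local section $s$ of $E$ such that, at the point $m$ and for all $X,Y$,
\begin{align*}
s&=q, & \nabla_Ys&=0, & \nabla_X\nabla_Ys&=\tfrac12R_\nabla(X,Y)q.
\end{align*}
\end{lemma}

\begin{proof}
Take coordinates $\{x^i\}$ centred at $m$ and any section $t$ with $t(m)=q$. Write $\nabla_i\coloneqq\nabla_{\partial_i}$ and set
\[
s\coloneqq t-x^i\nabla_it+\tfrac12x^ix^j\nabla_i\nabla_jt.
\]
Then $s(m)=q$, and the other two identities follow from
\begin{align*}
\nabla_ks&=-x^i\nabla_k\nabla_it+\tfrac12x^i(\nabla_k\nabla_it+\nabla_i\nabla_kt)+O(|x|^2)\\
&=\tfrac12x^iR_\nabla(\partial_i,\partial_k)t+O(|x|^2).\qedhere
\end{align*}
\end{proof}

\subsection{The lift and its restrictions}
Denote by $\varphi^\ver$ the vertical lift of $\varphi\in\Gamma(E)$. The horizontal lift $X^\hor$ is characterized by the identity
\begin{equation}\label{eq:horizontal}
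X^\hor=s_*X-(\nabla_Xs)^\ver
\end{equation}
along the graph of every section $s$ of $E$. The map $\phi(X+\varphi)\coloneqq X^\hor+\varphi^\ver$ identifies $\pr^*\EE$ with $TE$. We thus regard a vector field on $E$ as a map $u\colon E\to\EE$ over $M$, so that $\phi a=a\circ\pr$.

\begin{definition}[{\cite[Def. 4.3]{MR}}]
The \textbf{lift} of $\EE$ by $\nabla$ is the tuple $(TE,g_\nabla,\rho_\nabla,[\,\,,\,]_\nabla)$ over $E$ that satisfies (Ca4), (Ca5) and
\begin{align}\label{eq:lift}
g_\nabla(\phi a,\phi b)&=\pr^*\la a,b\ra, & \rho_\nabla(\phi a)&=\rho(a)^\hor, & [\phi a,\phi b]_\nabla&=\phi[a,b].
\end{align}
\end{definition}

The first two relations define $g_\nabla$ and $\rho_\nabla$ pointwise. By \eqref{eq:frame} in the frame $\{\phi e_i\}$, the only candidate for the bracket of $u=u^i\phi e_i$ and $v=v^i\phi e_i$ is
\begin{equation}\label{eq:frame-lift}
\begin{split}
[u,v]_\nabla={}&u^iv^j\phi[e_i,e_j]+\big(\rho_\nabla(u)v^i-\rho_\nabla(v)u^i\big)\phi e_i\\
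&+g_\nabla(\phi e_i,v)\big(\rho_\nabla(\phi e_k)u^i\big)\phi e^k.
\end{split}
\end{equation}
For the moment we work over the domain of the frame and take \eqref{eq:frame-lift} as a definition.

Given a section $s$ of $E$, we restrict functions and vector fields on $E$ by $s^*f\coloneqq f\circ s$ and $s^*u\coloneqq u\circ s\in\Gamma(\EE)$. In particular, $s^*\phi a=a$. Let $I_s$ be the ideal formed by the finite sums of functions
\[
\xi(\nabla_{\rho(a)}s),\qquad \xi\in\Gamma(E^*),\quad a\in\Gamma(\EE).
\]
We write $\equiv$ for congruence modulo $I_s$, taken componentwise for sections of $\EE$.

\begin{lemma}\label{lem:restriction}
For any section $s$ and any function $f$ on $E$, with $a=s^*u$ and $b=s^*v$,
\begin{align*}
s^*\big(g_\nabla(u,v)\big)&=\la a,b\ra, & s^*\big(\rho_\nabla(u)f\big)&\equiv\rho(a)(s^*f), & s^*[u,v]_\nabla&\equiv[a,b].
\end{align*}
\end{lemma}

\begin{proof}
Along the graph of $s$ we have $u=\phi a$ and $v=\phi b$. This gives the first relation and, by \eqref{eq:horizontal},
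\[
s^*\big(\rho_\nabla(u)f\big)=s^*\big(\rho(a)^\hor f\big)=\rho(a)(s^*f)-\xi(\nabla_{\rho(a)}s),
\]
where $\xi(\varphi)\coloneqq s^*(\varphi^\ver f)$. This is the second relation. By these two, $s^*$ takes each term of \eqref{eq:frame-lift} to the corresponding term of \eqref{eq:frame} modulo $I_s$, which is the third.
\end{proof}

\begin{proposition}\label{prop:lift}
The lift exists and is a metric algebroid.
\end{proposition}

\begin{proof}
Fix $q\in E_m$, take $s$ from Lemma \ref{lem:taylor}, and let $a,b,c$ be the restrictions of $u,v,w$. The functions in $I_s$ vanish at $m$, so Lemma \ref{lem:restriction} yields
\begin{align}\label{eq:pointwise}
[u,v]_\nabla(q)&=[a,b](m), & \big(\rho_\nabla(u)g_\nabla(v,w)\big)(q)&=\big(\rho(a)\la b,c\ra\big)(m).
\end{align}
By the first equality, \eqref{eq:frame-lift} does not depend on the frame, so it defines a global bracket, and $[\phi a,\phi b]_\nabla=\phi[a,b]$. By both equalities, (Ca1) and (Ca2) for $u,v,w$ at $q$ are just (Ca1) and (Ca2) for $a,b,c$ at $m$. Lemma \ref{lem:standard} then gives (Ca4) and (Ca5).
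\end{proof}

\subsection{Lifts that are Courant algebroids}
The Jacobi identity is treated in the same way, with one more derivative.

\begin{theorem}\label{thm:main}
Let $\EE=TM\oplus E$ be a metric algebroid, for instance a curved Courant algebroid. Its lift by $\nabla$ is Courant if and only if $\EE$ is Courant and $R_\nabla(\rho(a),\rho(b))=0$ for all $a,b\in\Gamma(\EE)$.
\end{theorem}

\begin{proof}
Assume that $\EE$ is Courant and that the curvature condition holds. By Proposition \ref{prop:lift}, only (Ca3) remains to be checked. Fix $q\in E_m$ and take $s$ from Lemma \ref{lem:taylor}. For $X,Y\in\rho(\Gamma(\EE))$ and $\xi\in\Gamma(E^*)$ we have, at $m$,
\[
X\big(\xi(\nabla_Ys)\big)=\xi(\nabla_X\nabla_Ys)=\tfrac12\xi\big(R_\nabla(X,Y)q\big)=0.
\]
So the functions in $I_s$ vanish at $m$ together with their first derivatives along the anchor. By \eqref{eq:frame}, the value of a bracket at $m$ is therefore unchanged when either entry is replaced by a congruent one. Let $a,b,c$ be the restrictions of $u,v,w$. Using \eqref{eq:pointwise} for the outer bracket and Lemma \ref{lem:restriction} for the inner one, we get
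\begin{align*}
[u,[v,w]_\nabla]_\nabla(q)&=[a,s^*[v,w]_\nabla](m)=[a,[b,c]](m),\\
[[u,v]_\nabla,w]_\nabla(q)&=[s^*[u,v]_\nabla,c](m)=[[a,b],c](m).
\end{align*}
The remaining term of (Ca3) is the first one with $u$ and $v$ exchanged. Hence (Ca3) for $u,v,w$ at $q$ is (Ca3) for $a,b,c$ at $m$, and the lift is Courant.

Conversely, assume that the lift is Courant. Since $\phi$ is injective and preserves brackets, $\EE$ satisfies (Ca3) and is Courant. By \eqref{eq:lift} and (Ca6) for the lift,
\begin{equation}\label{eq:action}
[\rho(a)^\hor,\rho(b)^\hor]_\Lie=\rho([a,b])^\hor.
\end{equation}
By (Ca6) for $\EE$, this reads $[X^\hor,Y^\hor]_\Lie=[X,Y]_\Lie^\hor$ for $X=\rho(a)$ and $Y=\rho(b)$. Regard $\xi\in\Gamma(E^*)$ as a fibrewise linear function on $E$. Then \eqref{eq:horizontal} says that $X^\hor\xi=\nabla_X\xi$ for the dual connection, and so
\[
0=\big(\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]_\Lie}\big)\xi=-\xi\circ R_\nabla(X,Y).
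\]
As $\xi$ is arbitrary, $R_\nabla(\rho(a),\rho(b))=0$.
\end{proof}

\subsection{A consequence for Courant algebroid actions}
Let $\EE$ be Courant. The map $\varrho(a)\coloneqq\rho(a)^\hor$ is linear over functions on $M$ and projects to $\rho$. It is thus an \textbf{action} of $\EE$ on $E$, in the sense of \cite[Def. 2.11]{LM}, precisely when \eqref{eq:action} holds. Its \textbf{stabilizer} at $q\in E_m$ is the kernel of the induced map $\EE_m\to T_qE$, which is $\ker\rho_m$. We recover \cite[Thm. 4.21]{MR}.

\begin{corollary}\label{cor:action}
For a Courant algebroid $\EE=TM\oplus E$, the map $\varrho$ is an action if and only if the lift is Courant. Its stabilizers are then coisotropic.
\end{corollary}

\begin{proof}
We have just seen that a Courant lift satisfies \eqref{eq:action}, that \eqref{eq:action} implies the curvature condition, and that the latter makes the lift Courant. Applying $\rho$ to (Ca5) and using (Ca6) gives $\la a,b\ra\rho(\rho^*\dif f)=0$. Hence $(\ker\rho_m)^\perp=\im\rho^*_m\subseteq\ker\rho_m$.
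\end{proof}

\appendix

\section{The standard identities of Section \ref{sec:algebroids}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:standard}]
Replacing $b$ by $fb$ in (Ca2) and subtracting $f$ times (Ca2) leaves
\[
\la[a,fb]-f[a,b],c\ra=(\rho(a)f)\la b,c\ra,
\]
which is (Ca4). By (Ca1), we have $[fa,b]=-[b,fa]+\rho^*\dif(f\la a,b\ra)$. Expanding this with (Ca4) and using (Ca1) again gives (Ca5). Finally, by (Ca4),
\begin{align*}
[a,[b,fc]]-[b,[a,fc]]&=f\big([a,[b,c]]-[b,[a,c]]\big)+\big([\rho(a),\rho(b)]_\Lie f\big)c,\\
[[a,b],fc]&=f[[a,b],c]+\big(\rho([a,b])f\big)c,
\end{align*}
so (Ca3) implies (Ca6).
\end{proof}

\end{document}
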